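\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
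\newcommand{\rest}{\mathord{\vert}}
\newcommand{\Ind}{\texttt{Independence}}
\newcommand{\UCouple}{\texttt{UCouple}}
\newcommand{\UInduce}{\texttt{UInduce}}
\newcommand{\lin}{\psi_{\mathrm{lin}}}
\newcommand{\TLin}{T_{\mathrm{LinOrder}}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}

\title{Levels of limit objects and natural quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coregliano and Razborov introduced three hierarchies of quasirandomness properties, $\Ind[\ell]$, $\UCouple[\ell]$ and $\UInduce[\ell]$, and characterized the limit objects that are uniquely coupleable with all objects of rank at most $\ell$. We characterize unique coupleability in general. Every limit object has a finite set of \emph{levels}, and limit objects are uniquely coupleable if and only if their sets of levels are pairwise disjoint.

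We also show that $\UInduce[\ell]$ consists exactly of the objects that can be defined from an $\ell$-independent object and an independent linear order, which proves their conjecture in a stronger form, and that $\Ind[\ell]$ is closed in the density topology. Finally, for no $\ell$ does $\UCouple[\ell]$ imply $\Ind[1]$, even for $(\ell+2)$-hypergraphs. This completes the diagram of implications between the three hierarchies, and it contradicts an implication claimed by Coregliano and Towsner.
\end{abstract}

\section{Introduction}

Since the work of Thomason~\cite{Tho87} and Chung--Graham--Wilson~\cite{CGW89} on graphs, quasirandomness has mostly been developed for one class of objects at a time. Coregliano and Razborov~\cite{CR23} proposed a treatment that applies to dense limits of models of any universal theory. Such a limit can be viewed as a random countable structure $K$ computed from independent random variables $\theta_A$, one for each finite set $A$ of vertices. We call $|A|$ the \emph{level} of $\theta_A$.

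A limit object satisfies $\Ind[\ell]$ if it can be computed without the variables of level at most $\ell$, and it has \emph{rank} at most $\ell$ if it can be computed from these variables alone. Two objects are \emph{uniquely coupleable} if the only way to place them on a common vertex set is to do so independently; this is the analogue of disjointness in ergodic theory~\cite{Fur67}. An object satisfies $\UCouple[\ell]$ if it is uniquely coupleable with everything of rank at most $\ell$. The property $\UInduce[\ell]$ asks for this uniqueness only on the cliques of an $\ell$-hypergraph.

The central result of~\cite{CR23}, their Theorem~3.10, gives several characterizations of $\UCouple[\ell]$. It tells when an object passes a whole class of tests, but it does not tell when two given objects are uniquely coupleable. Less is proved there about the other two hierarchies, and the paper ends with a list of problems about all three. We answer all of these problems except for an open-ended one about permutations. In informal terms, the answers are as follows.

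\begin{description}
\item[Unique coupleability.] Reveal the variables $\theta_A$ one level at a time, and let $\lev(\phi)$ be the set of levels at which the conditional law of $K$ changes. Arbitrary limit objects are uniquely coupleable if and only if these sets are pairwise disjoint (Theorem~\ref{thm:levels}). In particular, pairwise unique coupleability implies mutual unique coupleability, and $\UCouple[\ell]$ and rank at most $\ell$ are in Galois correspondence.

\item[Unique inducibility.] An object satisfies $\UInduce[\ell]$ if and only if it can be computed from the variables of level greater than $\ell$ together with a random linear order (Theorem~\ref{thm:UInduce}). A weaker form of this was asked in~\cite{CR23}. The case when all arities are at most $\ell+1$ was conjectured there, and the case of arity $2$ was announced without proof.

\item[Omitting variables.] The class $\Ind[\ell]$ is the closure of the set of objects definable in quasirandom colored $(\ell+1)$-hypergraphs (Theorem~\ref{thm:closed}). Moreover, every $\phi$ has a representation that uses only the levels in $\lev(\phi)\cup\{1\}$ (Theorem~\ref{thm:compatible}).

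\item[Separations.] In general, level $1$ cannot be omitted, however large the elements of $\lev(\phi)$ are. That is, $\UCouple[\ell]$ does not imply $\Ind[1]$ for any $\ell$ (Theorem~\ref{thm:separation}).
\end{description}

The closest later work that we know of is the preprint of Coregliano and Towsner~\cite{CT24}, who trace the problem of omitting variables back to Hoover~\cite{Hoo79}. Their Theorem~2.2 asserts that every object in $\UCouple[\ell]$ has a representation using only the variables of level greater than $\ell$ and an independent random order on each set of size greater than $\ell$. From it they deduce their Theorem~2.3, that $\UCouple[\ell]$ implies $\Ind[\ell']$ for all $\ell'<\ell$. \emph{Our example shows that both statements fail for every $\ell\geq2$}, at least as they appear in the arXiv version available to us. We have not located the step of their argument that fails, and we use none of their results. The example is elementary and can be checked independently of the rest of this paper (Proposition~\ref{prop:example}). Theorem~\ref{thm:UInduce} shows that their representation does exist if one global linear order is used in place of the independent orders.

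Several of our tools are standard. We use the Cauchy--Schwarz inequality for octahedra from hypergraph quasirandomness~\cite{CG90,Gow07}, the weak regularity argument of Frieze and Kannan~\cite{FK99}, and Kallenberg's representation of contractable arrays~\cite{Kal92,Kal05}. The level-by-level construction in Lemma~\ref{lem:split} follows the usual proofs of the Aldous--Hoover theorem (see~\cite{Aus08}). The easier half of Theorem~\ref{thm:levels} was anticipated, for objects represented on disjoint sets of levels, in~\cite[Section~10]{CR23}. Ordering a set by the variables of its subsets is also used in~\cite{CT24}, and our separation starts from the parity obstruction for tournaments in~\cite[Theorem~3.6]{CR23}.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. The theorems are stated in Section~\ref{sec:main}, and Section~\ref{sec:basic} contains two lemmas used throughout. Sections~\ref{sec:UCouple}, \ref{sec:UInduce} and~\ref{sec:Ind} treat the three hierarchies in turn, and Section~\ref{sec:sep} proves the separation. Section~\ref{sec:concl} lists what remains open.

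\section{Preliminaries and notation}\label{sec:prelim}

We write $\NN_+=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and $r(V)$ is the set of finite non-empty subsets of $V$. For a finite subset $V$ of a linearly ordered set, $\iota_V\colon[|V|]\to V$ is its increasing enumeration. ``Uniform'' means uniform on $[0,1]$ unless we say otherwise.

\subsection{Limit objects}

We use the framework of~\cite{CR20,CR23}. Languages are finite and relational, theories are universal, and predicates are false on tuples with repeated entries. The arity of a predicate $P$ is $k(P)$, and $T_\cL$ is the theory in the language $\cL$ with no further axioms.

Let $\cE_k=[0,1]^{r([k])}$, and let $\theta=(\theta_A)_{A\in r(\NN_+)}$ be independent uniform variables. A family $\cN$ of measurable sets $\cN_P\subseteq\cE_{k(P)}$ defines a random structure $K$ on $\NN_+$: for injective $\alpha\colon[k(P)]\to\NN_+$,
\[
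K\vDash P(\alpha)\iff(\theta_{\alpha(A)})_{A\in r([k(P)])}\in\cN_P.
\]
If $K$ is almost surely a model of $T$, then $\cN$ is a \emph{$T$-on}. It \emph{represents} the \emph{limit object} $\phi$ of $T$ given by $\phi(M)=\PP[K\rest_{[|M|]}\cong M]$ for finite models $M$.

The object $\phi$ and the law of $K$ determine each other. The laws that arise are exactly those that are exchangeable and make the restrictions to disjoint sets independent~\cite[Theorem~6.3]{CR20}. The \emph{density topology} is that of convergence of all the numbers $\phi(M)$, and it is compact. We always take the sets $\cN_P$ to be Borel. Using a measure isomorphism, we freely split a variable $\theta_A$ into finitely many independent parts, or merge such parts.

An \emph{open interpretation} $I\colon T_1\leadsto T_2$ defines the predicates of $T_1$ by quantifier-free formulas of $T_2$, in such a way that every model $K$ of $T_2$ gives a model $I(K)$ of $T_1$. It sends a limit object $\phi$ of $T_2$ to a limit object $\phi^I$ of $T_1$.

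We write $\lin$ for the unique limit object of the theory $\TLin$ of linear orders; it is represented by $a\prec b\iff\theta_{\{a\}}<\theta_{\{b\}}$. For $p\in(0,1)$, the object $\psi_{m,p}$ is the quasirandom $m$-hypergraphon, in which an $m$-set $A$ is an edge if $\theta_A\leq p$. If $p$ is a positive probability vector on $[c]$, then $\psi_{m,p}$ is the quasirandom $c$-colored $m$-hypergraphon, in which the $m$-sets get independent colors with law $p$. Its theory is $T_{c,m}$.

\subsection{Quasirandomness properties}

For $C\subseteq\NN_+$, a limit object is \emph{$C$-compatible} if it has a representation in which every $\cN_P$ depends only on the coordinates $x_A$ with $|A|\in C$. The \emph{rank} $\rk(\phi)$ is the least $r\geq0$ such that $\phi$ is $[r]$-compatible. The object is \emph{$\ell$-independent}, written $\phi\in\Ind[\ell]$, if it is $(\NN_+\setminus[\ell])$-compatible.

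A \emph{coupling} of limit objects $\phi_1,\ldots,\phi_t$ is a limit object of the disjoint union of their theories whose reducts are the $\phi_i$. The \emph{independent coupling} $\phi_1\otimes\cdots\otimes\phi_t$ is the one in which the $t$ random structures are independent. If there is no other coupling, the objects are \emph{uniquely coupleable}.

We write $\phi\in\UCouple[\ell]$ if $\phi$ is uniquely coupleable with every object of rank at most $\ell$. We write $\phi\in\UInduce[\ell]$ if every coupling of $\phi$ with any $\ell$-hypergraphon $\psi$ agrees with $\phi\otimes\psi$ on all models whose $\ell$-hypergraph is complete.

For $m\geq0$, let $\cF_m$ be the $\sigma$-algebra generated by the $\theta_A$ with $|A|\leq m$. An \emph{observable} is a real-valued function of $K\rest_V$ for some finite $V$. For an integrable random variable $F$ and $m\geq1$, let
\[
\Delta_mF=\EE[F\mid\cF_m]-\EE[F\mid\cF_{m-1}].
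\]

\begin{definition}[levels]
The set of \emph{levels} of $\phi$ is
\[
\lev(\phi)=\{m\in\NN_+\mid\Delta_mF\neq0\text{ for some observable }F\}.
\]
\end{definition}

Lemma~\ref{lem:invariance} shows that this set does not depend on the representation. A $C$-compatible object clearly has $\lev(\phi)\subseteq C$. In particular, no level exceeds the largest arity.

\subsection{Quoted results}

The numbering of the results of~\cite{CR23} is that of its arXiv version.

\begin{theorem}[{\cite[Theorem~3.9]{CR20}}]\label{thm:uniqueness}
Suppose that $\cN$ and $\cN'$ represent the same object. Then there are $S_d$-invariant functions $f_d,f'_d\colon\cE_d\to[0,1]$, measure preserving in the coordinate $x_{[d]}$ when the other coordinates are fixed, with the following property. If $\omega=(\omega_A)_{A\in r(\NN_+)}$ are independent and uniform, and
\[
\theta_A=f_{|A|}\bigl((\omega_{\iota_A(D)})_{D}\bigr),\qquad
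\theta'_A=f'_{|A|}\bigl((\omega_{\iota_A(D)})_{D}\bigr),
\]
then the structure defined by $\cN$ from $\theta$ almost surely equals the structure defined by $\cN'$ from $\theta'$.
\end{theorem}

(For $d$ above the largest arity, take $f_d(x)=f'_d(x)=x_{[d]}$.)

\begin{theorem}[\cite{CR23}]\label{thm:CR}
Let $\ell\in\NN_+$.
\begin{enumerate}
\item\label{CR:basic} We have $\Ind[\ell]\Rightarrow\UCouple[\ell]\Rightarrow\UInduce[\ell]$. Each of these properties is preserved by open interpretations and by decreasing $\ell$.
\item\label{CR:order} If $\phi\in\UCouple[\ell]$, then $\phi\otimes\lin\in\UInduce[\ell]$.
\item\label{CR:flat} If $\phi\in\UInduce[\ell]$, then in every representation $\PP[K\rest_V\cong M\mid\cF_\ell]=\phi(M)$ almost surely, for all finite $V$ and all $M$ with $|M|=|V|$.
\item\label{CR:top} If all arities are at most $\ell+1$ and $\phi\in\Ind[\ell]$, then $\phi=\psi_{\ell+1,p}^J$ for some probability vector $p$ and some open interpretation $J$.
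\end{enumerate}
\end{theorem}

Item~\ref{CR:basic} is Theorems~3.1--3.3 of~\cite{CR23}, item~\ref{CR:order} is part of Theorem~3.10, and item~\ref{CR:top} is Theorem~3.12. Item~\ref{CR:flat} is Lemma~6.12 when $|V|\leq\ell$. When $|V|>\ell$, it is Theorems~3.3 and~3.14 and Lemma~6.5, applied to the hypergraph whose edges are the copies of $M$.

\begin{theorem}[{Kallenberg~\cite{Kal92}, \cite[Theorem~7.15]{Kal05}}]\label{thm:Kallenberg}
Let $(X_J)$ be random elements of a standard Borel space, indexed by the finite sets $J\subseteq\NN_+$. Suppose that $(X_{\beta(J)})_J$ has the same law as $(X_J)_J$ for every increasing $\beta\colon\NN_+\to\NN_+$. Then there are Borel functions $g_n$ such that $(X_J)_J$ has the law of
\[
\Bigl(g_{|J|}\bigl((\omega_{\iota_J(D)})_{D\subseteq[|J|]}\bigr)\Bigr)_J,
\]
where the $\omega_D$, including $\omega_\emptyset$, are independent and uniform.
\end{theorem}

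This is a statement about finite-dimensional laws, so it also holds with $\QQ$ in place of $\NN_+$.

\section{Main results}\label{sec:main}

\begin{theorem}[Characterization of unique coupleability]\label{thm:levels}
Limit objects $\phi_1,\ldots,\phi_t$ are uniquely coupleable if and only if the sets $\lev(\phi_1),\ldots,\lev(\phi_t)$ are pairwise disjoint. Moreover, $\lev(\phi_1\otimes\phi_2)=\lev(\phi_1)\cup\lev(\phi_2)$ for all $\phi_1,\phi_2$.
\end{theorem}

The next theorem collects the consequences. For $B=[\ell]$, its item~\ref{cons:B} says that $\phi\in\UCouple[\ell]$ if and only if $\lev(\phi)\cap[\ell]=\emptyset$, and it recovers the equivalence of items (i)--(v) of~\cite[Theorem~3.10]{CR23}. Items~\ref{cons:tensor} and~\ref{cons:Galois} answer the second and third questions of~\cite[Section~10]{CR23}.

\begin{theorem}\label{thm:consequences}
Let $\phi$ be a limit object.
\begin{enumerate}
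\item\label{cons:rank} We have $\rk(\phi)=\max(\lev(\phi)\cup\{0\})$.
\item\label{cons:B} For every $B\subseteq\NN_+$, the following are equivalent:
\begin{enumerate}[label={(\alph*)},ref={(\alph*)}]
\item $\lev(\phi)\cap B=\emptyset$;
\item $\phi$ is uniquely coupleable with every $B$-compatible object;
\item for each $m\in B$ there is $p\in(0,1)$ such that $\phi$ is uniquely coupleable with $\psi_{m,p}$;
\item in some (equivalently, every) representation, $K$ is independent of the family $(\theta_A)_{|A|\in B}$.
\end{enumerate}
\item\label{cons:tensor} If $\phi_1$ and $\phi_2$ are each uniquely coupleable with $\phi$, then so is $\phi_1\otimes\phi_2$. Pairwise uniquely coupleable objects are uniquely coupleable.
\item\label{cons:Galois} We have $\rk(\phi)\leq\ell$ if and only if $\phi$ is uniquely coupleable with every object in $\UCouple[\ell]$. The same holds with $\Ind[\ell]$ in place of $\UCouple[\ell]$.
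\end{enumerate}
\end{theorem}

We turn to unique inducibility. The implication \ref{UI:UI}$\Rightarrow$\ref{UI:UC} below is the one asked for in~\cite{CR23}.

\begin{theorem}[Characterization of $\UInduce$]\label{thm:UInduce}
For $\ell\in\NN_+$ and a limit object $\phi$ of $T$, the following are equivalent.
\begin{enumerate}
\item\label{UI:UI} $\phi\in\UInduce[\ell]$.
\item\label{UI:Ind} $\phi=(\widehat\phi\otimes\lin)^I$ for some limit object $\widehat\phi\in\Ind[\ell]$ of a theory $\widehat T$ and some $I\colon T\leadsto\widehat T\cup\TLin$.
\item\label{UI:UC} The same holds with $\widehat\phi\in\UCouple[\ell]$.
\end{enumerate}
The theory $\widehat T$ can be chosen with the same arities as $T$.
\end{theorem}

The first part of the following corollary is the conjecture from~\cite[Section~10]{CR23}. The conjecture allows an action of $S_k$ on the colors, which turns out to be unnecessary.

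\begin{corollary}\label{cor:UInduce}
\leavevmode
\begin{enumerate}
\item If $k\geq2$ and all arities are at most $k$, then $\phi\in\UInduce[k-1]$ if and only if $\phi=(\psi_{k,p}\otimes\lin)^I$ for some probability vector $p$ and some open interpretation $I$.
\item For every $\ell\in\NN_+$, we have $\UCouple[\ell]=\UInduce[\ell]\cap\UCouple[1]$.
\end{enumerate}
\end{corollary}

The next two theorems answer the first question of~\cite[Section~10]{CR23} and the question there about compatibility.

\begin{theorem}[Characterization of $\Ind$]\label{thm:closed}
For every $\ell\in\NN_+$, the class $\Ind[\ell]$ is closed in the density topology, and hence in the finer $L_1$-topology of~\cite{CR23}. Among the limit objects of $T_\cL$, it is the closure of the set of all $\psi_{\ell+1,p}^I$, over all $c$, $p$ and $I\colon T_\cL\leadsto T_{c,\ell+1}$.
\end{theorem}

\begin{theorem}\label{thm:compatible}
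Every limit object $\phi$ is $(\lev(\phi)\cup\{1\})$-compatible. For a non-empty set $C\subseteq\NN_+$, the condition $\lev(\phi)\subseteq C$ is equivalent to $C$-compatibility for all $\phi$ if and only if $1\in C$.
\end{theorem}

Finally, we have the separation. Its case $k=3$ is~\cite[Theorem~3.8]{CR23}, and the cases with $\ell\geq2$ are new.

\begin{theorem}\label{thm:separation}
For all $\ell\geq1$ and $k\geq\ell+2$, there is a $k$-hypergraphon that satisfies $\UCouple[\ell]$ but not $\Ind[1]$.
\end{theorem}

Hence $\UCouple[\ell]$ implies $\Ind[\ell']$ for no $\ell,\ell'\geq1$, and~\cite[Figure~1]{CR23} is a Hasse diagram. The bound $k\geq\ell+2$ is optimal (Remark~\ref{rmk:arity}).

\section{Basic properties}\label{sec:basic}

\begin{lemma}\label{lem:invariance}
The joint law of the random variables $\EE[F\mid\cF_m]$, over all observables $F$ and all $m\geq0$, depends only on $\phi$ and not on its representation. In particular, $\lev(\phi)$ is well defined.
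\end{lemma}

\begin{proof}
Realize two representations on one space as in Theorem~\ref{thm:uniqueness}. The variables $(\theta_A)_{|A|\leq m}$ are functions of $(\omega_A)_{|A|\leq m}$. Revealing the higher levels of $\omega$ one at a time shows that, given $(\omega_A)_{|A|\leq m}$, the variables $(\theta_A)_{|A|>m}$ are independent and uniform. Hence
\[
\EE[F\mid(\theta_A)_{|A|\leq m}]=\EE[F\mid(\omega_A)_{|A|\leq m}].
\]
The same holds for $\theta'$, and the right-hand side is common to both.
\end{proof}

Let $V$ be finite and $\emptyset\neq A\subseteq V$. To \emph{double} $A$, replace each $a\in A$ by two new vertices $a^0,a^1$. For $w\in\{0,1\}^A$, let
\[
A_w=\{a^{w_a}\mid a\in A\},\qquad V_w=(V\setminus A)\cup A_w.
\]
All subsets of the new vertex set carry independent uniform variables. If $F$ is a function of $(\theta_D)_{D\subseteq V}$, then $F_w$ is the same function evaluated on $(\theta_D)_{D\subseteq V_w}$. A variable $\theta_\emptyset$ is allowed here. The next lemma is the usual octahedral inequality.

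\begin{lemma}\label{lem:box}
Let $F$ and $v_a$ $(a\in A)$ be bounded functions of $(\theta_D)_{D\subseteq V}$. Suppose that $|v_a|\leq1$ and that $v_a$ does not depend on any $\theta_D$ with $a\in D$. Then
\[
\Bigl|\EE\Bigl[F\prod_{a\in A}v_a\Bigr]\Bigr|^{2^{|A|}}\leq\EE\Bigl[\prod_{w\in\{0,1\}^A}F_w\Bigr].
\]
\end{lemma}

\begin{proof}
Fix $a\in A$ and let $G=F\prod_{b\neq a}v_b$. Let $\cG$ be generated by the $\theta_D$ with $a\notin D$. By Cauchy--Schwarz,
\[
|\EE[Gv_a]|^2\leq\EE\bigl[\EE[G\mid\cG]^2\bigr]=\EE[G_0G_1],
\]
where $G_0,G_1$ are the copies of $G$ obtained by doubling $a$. For $b\neq a$, the product of the two copies of $v_b$ is still bounded by $1$ and does not involve $b$. So we can repeat the step for the remaining elements of $A$.
\end{proof}

We also use the following consequence of Fubini's theorem, which we call the \emph{intersection property}. Given a family of independent variables, a random variable that is almost surely a function of each of two subfamilies is almost surely a function of their intersection.

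\section{Unique coupleability}\label{sec:UCouple}

To couple two objects that share a level $m$, we need one test that detects this level in both of them. The next lemma shows that the $m$-dimensional octahedron always works.

\begin{lemma}\label{lem:octahedron}
Fix a representation of $\phi$ and let $m\in\lev(\phi)$. Then there are a finite set $V$, an $m$-set $A\subseteq V$, an observable $f$ on $V$ and a function $u\colon[0,1]\to\{-1,1\}$ of mean zero such that, after doubling $A$, the observable $F=\prod_wf_w$ satisfies
\[
\EE\Bigl[F\prod_{w\in\{0,1\}^A}u(\theta_{A_w})\Bigr]>0.
\]
\end{lemma}

\begin{proof}
Take an observable $f$ on some $V$ with $\Delta_mf\neq0$. The function $\Delta_mf$ depends only on the $\theta_D$ with $D\subseteq V$ and $|D|\leq m$, and it is orthogonal to $L^2(\cF_{m-1})$. Expand it in products of Walsh functions. We obtain a product $\chi=\prod_Du_D(\theta_D)$ over these sets $D$ such that $\EE[f\chi]\neq0$ and $u=u_A$ is non-constant for some $m$-set $A$.

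Every other $D$ in the product omits an element of $A$. Thus $f\chi=fu(\theta_A)\prod_{a\in A}v_a$, with $v_a$ as in Lemma~\ref{lem:box}. Apply that lemma to $fu(\theta_A)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:levels}}
We first compute $\lev(\phi_1\otimes\phi_2)$. Represent the two objects on independent families $\theta^1,\theta^2$. Observables of $\phi_1\otimes\phi_2$ are linear combinations of products $F_1F_2$, with $F_i$ an observable of $\phi_i$, and
\[
\EE[F_1F_2\mid\cF_m]=\EE[F_1\mid\cF_m]\,\EE[F_2\mid\cF_m].
\]
So a level of $\phi_1\otimes\phi_2$ is a level of $\phi_1$ or of $\phi_2$. The converse follows by taking one factor equal to $1$.

Suppose that $\lev(\phi_1)\cap\lev(\phi_2)=\emptyset$, and take a representation of any coupling. It contains representations of $\phi_1$ and $\phi_2$ on the same variables $\theta$. For observables $F_i$ of $\phi_i$, orthogonality of martingale differences gives
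\begin{equation}\label{eq:martingale}
\EE[F_1F_2]-\EE[F_1]\EE[F_2]=\sum_{m\geq1}\EE[\Delta_mF_1\cdot\Delta_mF_2].
\end{equation}
By Lemma~\ref{lem:invariance}, every term has a zero factor. So the coupling is the independent one.

Now suppose that $m\in\lev(\phi_1)\cap\lev(\phi_2)$. Apply Lemma~\ref{lem:octahedron} to both objects, obtaining $V^i,u_i,F_i$ for $i=1,2$. Relabel so that the two sets $A$ coincide and $V^1\cap V^2=A$. For $s\in[-1,1]$, choose the pairs $(\theta^1_D,\theta^2_D)\in[0,1]^2$ independently for different $D$, with density $1+su_1(x)u_2(y)$ if $|D|=m$ and density $1$ otherwise. Each family $\theta^i$ consists of independent uniform variables, so it defines a structure $K_i$ with the law of $\phi_i$. The pair $(K_1,K_2)$ is exchangeable and has independent restrictions to disjoint sets. Hence it defines a coupling $\xi_s$.

Let $W$ be the finite set of all vertices involved in $F_1$ and $F_2$. Expanding the product of the densities gives
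\[
\EE_{\xi_s}[F_1F_2]=\sum_{S\subseteq\binom Wm}s^{|S|}\,
\EE\Bigl[F_1\prod_{D\in S}u_1(\theta^1_D)\Bigr]\,
\EE\Bigl[F_2\prod_{D\in S}u_2(\theta^2_D)\Bigr].
\]
Since the $u_i$ have mean zero, a term vanishes unless every $D\in S$ lies both in some $V^1_w$ and in some $V^2_{w'}$. This forces $D=A_w$. The right-hand side is therefore a polynomial in $s$ of degree at most $2^m$. Its coefficient of $s^{2^m}$ comes from the single family $S=\{A_w\mid w\in\{0,1\}^A\}$, and is positive by Lemma~\ref{lem:octahedron}. Hence the couplings $\xi_s$ are not all equal.

This proves the case $t=2$. For general $t$, if two of the sets meet, take a non-independent coupling of those two objects and add the others independently. If the sets are pairwise disjoint, then by induction any coupling restricts to $\phi_1\otimes\cdots\otimes\phi_{t-1}$ on the first $t-1$ theories. The levels of this object avoid $\lev(\phi_t)$, and the case $t=2$ applies.
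\end{proofof}

\begin{proofof}{Theorem~\ref{thm:consequences}}
For~\ref{cons:rank}, if $\lev(\phi)\subseteq[r]$, then every observable is $\cF_r$-measurable up to a null set. So each $\cN_P$ agrees almost everywhere with a set that depends only on levels at most $r$. The converse is clear. In particular, $\lev(\psi_{m,p})=\{m\}$ for $p\in(0,1)$.

For~\ref{cons:B}, Theorem~\ref{thm:levels} gives (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a). Fix any representation. If $G$ is a bounded function of finitely many $\theta_A$ with $|A|\in B$, then $\Delta_mG=0$ for $m\notin B$. So under (a), formula~\eqref{eq:martingale} shows that $G$ is uncorrelated with every observable, which gives (d). If $m\in\lev(\phi)\cap B$, then Lemma~\ref{lem:octahedron} gives an observable that is correlated with a function of the variables of level $m$, so (d) fails.

Item~\ref{cons:tensor} is immediate from Theorem~\ref{thm:levels}. For~\ref{cons:Galois}, one direction is the definition of $\UCouple[\ell]$. For the other, test against $\psi_{m,1/2}\in\Ind[\ell]$ for each $m>\ell$, and use~\ref{cons:rank}.
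\end{proofof}

\section{Unique inducibility}\label{sec:UInduce}

The proof of Theorem~\ref{thm:UInduce} has three steps.
\begin{enumerate}[label={\arabic*.}]
\item We freeze the variables of level at most $\ell$. The resulting structure uses only the higher levels, but its defining rule changes from tuple to tuple.
\item We pass to a Ramsey limit, whose law is invariant under increasing maps. Enough auxiliary variables are carried along for the limit to retain a conditional independence property (Lemma~\ref{lem:homogenize}).
\item We show that this property gives a single rule for all increasing tuples that uses only the higher levels (Lemma~\ref{lem:split}).
\end{enumerate}

We start with the tools for the last step. For disjoint finite sets $B,C\subseteq\QQ$, the \emph{type} $\tau(B,C)$ consists of the size of $B\cup C$ and the positions of the elements of $B$ in it. When a function indexed by a type is applied to variables indexed by subsets of $B\cup C$, these subsets are identified by their positions. Let $\Gamma_B$ be the group of increasing bijections of $\QQ$ that fix $B$ pointwise. Its orbits on finite subsets of $\QQ\setminus B$ are the types. All arrays take values in standard Borel spaces, and all functions are Borel.

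\begin{lemma}\label{lem:relative}
Fix a finite set $B\subseteq\QQ$. Let $(\Xi_C,Y_C)_C$ be an array indexed by the finite sets $C\subseteq\QQ\setminus B$ whose law is $\Gamma_B$-invariant, and suppose that the $\Xi_C$ are mutually independent. Let $(\eta_C)_C$ be independent uniform variables, independent of $\Xi$. Then there are functions $h_\tau$ such that $(\Xi,Y)$ has the same law as $(\Xi,\widetilde Y)$, where
\[
\widetilde Y_C=h_{\tau(B,C)}\bigl((\Xi_D,\eta_D)_{D\subseteq C}\bigr).
\]
\end{lemma}

\begin{proof}
We first show that $X_C=(\Xi_C,Y_C)$ can be realized as
\begin{equation}\label{eq:absolute}
X_C=g_{\tau(B,C)}\bigl((\omega_D)_{D\subseteq C}\bigr)
\end{equation}
with independent uniform $\omega_D$. Let $\rho_0,\ldots,\rho_{|B|}$ be increasing bijections from $\QQ$ onto the consecutive intervals of $\QQ\setminus B$. For a finite $J\subseteq\QQ$ and a non-decreasing map $\kappa\colon J\to\{0,\ldots,|B|\}$, put $C(J,\kappa)=\{\rho_{\kappa(x)}(x)\mid x\in J\}$. An increasing bijection of $\QQ$ acts on all the intervals at once as an element of $\Gamma_B$. So Theorem~\ref{thm:Kallenberg} applies to the array $X'_J=(X_{C(J,\kappa)})_\kappa$.

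Every finite $W\subseteq\QQ\setminus B$ has the type of some $C(J,\kappa)$, and its subsets then correspond to the sets $C(J',\kappa\rest_{J'})$ with $J'\subseteq J$. Taking the appropriate coordinates of the functions in Theorem~\ref{thm:Kallenberg} gives~\eqref{eq:absolute} in law on the subsets of each $W$. We may therefore assume that~\eqref{eq:absolute} holds.

Next we claim that $\Xi_C$ is independent of $\omega_{<C}=(\omega_D)_{D\subsetneq C}$. This is trivial for $C=\emptyset$. Otherwise, let $F$ be a bounded function of $\Xi_C$ with mean zero. Double $C$, choosing $c^0,c^1\in\QQ$ close to $c$, so that every $C_w$ has the type of $C$. The copies $F_w$ are functions of the independent variables $\Xi_{C_w}$, so $\EE\prod_wF_w=0$. By Lemma~\ref{lem:box}, $F$ is orthogonal to all bounded products $\prod_{D\subsetneq C}v_D(\omega_D)$. The claim follows.

Choose functions $q_\tau$ such that, given $(\omega_{<C},\Xi_C)$, the variable $q_{\tau(B,C)}(\omega_{<C},\Xi_C,\eta_C)$ has the conditional law of $\omega_C$. Define recursively
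\[
\widetilde\omega_C=q_{\tau(B,C)}(\widetilde\omega_{<C},\Xi_C,\eta_C).
\]
Then $(\widetilde\omega,\Xi)$ has the same law as $(\omega,\Xi)$. Indeed, go through the subsets $C$ of a finite set in order of increasing size. In both arrays, $\Xi_C$ is independent of everything seen so far; for $(\omega,\Xi)$ this is by the claim and~\eqref{eq:absolute}. In both arrays, the other coordinate is then drawn from the same kernel, applied to $\Xi_C$ and the coordinates of the proper subsets of $C$. It remains to substitute $\widetilde\omega$ for $\omega$ in the formula~\eqref{eq:absolute} for $Y_C$.
\end{proof}

\begin{definition}
Let $Z=(Z_{B,C})$ be an array indexed by pairs of disjoint finite subsets of $\QQ$, with law invariant under increasing bijections of $\QQ$. Write $Z_B=(Z_{B,C})_C$ and $Z_{<B}=(Z_{B'})_{B'\subsetneq B}$. We call $Z$ \emph{$\ell$-split} if
\begin{enumerate}[label={(\alph*)}]
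\item $Z_B$ is almost surely constant whenever $|B|\leq\ell$, and
\item for every $B\neq\emptyset$, $Z_B$ is conditionally independent of $(Z_{B'})_{B'\not\supseteq B}$ given $Z_{<B}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:split}
Every $\ell$-split array has the same law as an array of the form
\begin{equation}\label{eq:split}
\widetilde Z_{B,C}=h_{\tau(B,C)}\bigl(\xi_{B',C'}\;\big|\;B'\subseteq B,\ |B'|>\ell,\ C'\subseteq(B\cup C)\setminus B'\bigr),
\end{equation}
where the $\xi_{B',C'}$, indexed by disjoint pairs with $|B'|>\ell$, are independent and uniform.
\end{lemma}

\begin{proof}
We define the functions $h_\tau$ by induction on $j=|B|$, so that $(\widetilde Z_B)_{|B|\leq j}$ and $(Z_B)_{|B|\leq j}$ have the same law. For $j\leq\ell$, we take constants, by~(a).

Let $j>\ell$ and fix a $j$-set $B$. For finite $C\subseteq\QQ\setminus B$, let $\Xi_C$ be the tuple of all $\xi_{B',C'}$ with $B'\subsetneq B$ and $C'\setminus B=C$. The $\Xi_C$ are independent, and $\widetilde Z_{<B}$ is a $\Gamma_B$-equivariant function of $\Xi$. Let $\nu_B(\cdot\mid z)$ be the conditional law of $Z_B$ given $Z_{<B}=z$. Let $Y$ have conditional law $\nu_B(\cdot\mid\widetilde Z_{<B})$ given $\Xi$.

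The law of $(Z_{<B},Z_B)$ is $\Gamma_B$-invariant, so $\nu_B$ commutes almost everywhere with each element of $\Gamma_B$. Hence the law of $(\Xi,Y)$ is $\Gamma_B$-invariant. Lemma~\ref{lem:relative}, with $\eta_C=\xi_{B,C}$, now gives functions as in~\eqref{eq:split} for which $\widetilde Z_B$ has conditional law $\nu_B(\cdot\mid\widetilde Z_{<B})$ given $\Xi$. By invariance, the same functions do this for every $j$-set $B$.

Given all $\xi_{B',C'}$ with $|B'|<j$, the arrays $\widetilde Z_B$ with $|B|=j$ are independent, because they use disjoint families $(\xi_{B,C})_C$. Their conditional laws are $\nu_B(\cdot\mid\widetilde Z_{<B})$. By~(b), given $(Z_{B'})_{|B'|<j}$, the arrays $Z_B$ with $|B|=j$ are also independent, with laws $\nu_B(\cdot\mid Z_{<B})$. This completes the induction.
\end{proof}

We now carry out the second step. For finite $V\subseteq\NN_+$, let $\cB_V$ be the $\sigma$-algebra generated by the $\theta_A$ with $A\subseteq V$ and $|A|>\ell$. It is trivial when $|V|\leq\ell$.

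\begin{lemma}\label{lem:homogenize}
Let $K^0$ be a random $\cL$-structure on $\NN_+$ such that $K^0\rest_V$ is $\cB_V$-measurable for every finite $V$. Then there are Borel sets $\cH_{P,\sigma}$, for $P\in\cL$ and $\sigma\in S_{k(P)}$, with the following property. Define $K^*$ on $\QQ$ from independent uniform variables $\theta^*_A$ by
\begin{equation}\label{eq:Kstar}
K^*\vDash P(\iota_V\circ\sigma)\iff(\theta^*_{\iota_V(A)})_{A\subseteq[k(P)],\,|A|>\ell}\in\cH_{P,\sigma}
\qquad(|V|=k(P)).
\end{equation}
Then for every finite $W\subseteq\QQ$, the law of $K^*\rest_W$ is a limit of laws of structures $K^0\rest_{W'}$, where $W'$ is identified with $W$ in increasing order.
\end{lemma}

\begin{proof}
A \emph{pattern} $p$ consists of an integer $n(p)\geq1$, a set $B(p)\subseteq[n(p)]$ and, for every $n(p)$-set $V\subseteq\NN_+$, a random variable $p_V$ with values in $[-1,1]$ that is $\cB_{\iota_V(B(p))}$-measurable. For each $P$ and $\sigma$, let $p^{P,\sigma}$ be the pattern with $n=k(P)$ and $B=[k(P)]$ in which $p^{P,\sigma}_V$ is the indicator of $K^0\vDash P(\iota_V\circ\sigma)$. We use two ways of forming new patterns.

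\emph{Products.} Take patterns $p^1,\ldots,p^s$, sets $J_i\subseteq[n]$ with $|J_i|=n(p^i)$, and a set $B\subseteq[n]$ containing all the sets $\iota_{J_i}(B(p^i))$. Then $V\mapsto\prod_ip^i_{\iota_V(J_i)}$ is a pattern with parameters $n$ and $B$.

\emph{Regularization.} Let $p$ be a pattern with $B(p)\neq\emptyset$, and let $q\in\NN_+$. We claim that there are patterns $p^{q,t,b}$, for $t\in[q^2]$ and $b\in B(p)$, with parameters $n(p)$ and $B(p)\setminus\{b\}$, such that for every $V$ the error
\[
e_V=p_V-\frac1q\sum_{t=1}^{q^2}\prod_{b\in B(p)}p^{q,t,b}_V
\]
satisfies
\begin{equation}\label{eq:regular}
\|e_V\|_2\leq1,\qquad\Bigl|\EE\Bigl[e_V\prod_{b\in B(p)}v_b\Bigr]\Bigr|\leq\frac1q.
\end{equation}
Here the $v_b$ are any random variables with $|v_b|\leq1$ such that $v_b$ is $\cB_{\iota_V(B(p)\setminus\{b\})}$-measurable.

To see this, fix $V$ and start from $e=p_V$. If some such product $v$ has $\EE[ev]>1/q$, replace $e$ by $e-v/q$. This decreases $\|e\|_2^2$ by more than $1/q^2$, so the process stops within $q^2$ steps. Pad the sum with zeros. Note that~\eqref{eq:regular} remains true if $v_b$ is any function, bounded by $1$, of the variables $\theta_A$ with $|A|>\ell$ and $\iota_V(b)\notin A$. This follows by conditioning on the $\theta_A$ with $A\not\subseteq\iota_V(B(p))$.

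Let $\cP$ be a countable family of patterns that contains all $p^{P,\sigma}$, is closed under products, and contains a regularization for every $q$ of each of its members with $B(p)\neq\emptyset$. By Ramsey's theorem and diagonalization, there is an infinite set $N\subseteq\NN_+$ such that, for every $p\in\cP$, the numbers $\EE[p_V]$ converge as $\min V\to\infty$ with $V\subseteq N$. Since $\cP$ is closed under products, all joint moments converge as well.

Hence there are random variables $X(p,V)$, for $p\in\cP$ and $n(p)$-sets $V\subseteq\QQ$, with the following property. For every finite $W\subseteq\QQ$,
\begin{equation}\label{eq:limit}
(p_{\beta(V)})_{p\in\cP,\,V\subseteq W}\longrightarrow(X(p,V))_{p\in\cP,\,V\subseteq W}
\end{equation}
in law, as $\min\beta(W)\to\infty$ along increasing maps $\beta\colon W\to N$. The law of $X$ is invariant under increasing bijections of $\QQ$. The variable of a product pattern is almost surely the product of the variables of its factors.

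Let $Z_{B,C}$ be the family of all $X(p,B\cup C)$ with $\iota_{B\cup C}(B(p))=B$. We claim that $Z$ is $\ell$-split. If $|B(p)|\leq\ell$, then every $p_V$ is constant, so $X(p,V)$ has variance zero. This gives~(a).

For~(b), let $\cG$ be generated by $(Z_{B'})_{B'\not\supseteq B}$, and let $\cG_0\subseteq\cG$ be generated by $Z_{<B}$. Let $f$ be a monomial in the coordinates of $Z_B$. Then $f=X(p,V)$ for some $p\in\cP$ and $V$ with $\iota_V(B(p))=B$. The variables
\[
f_q=\frac1q\sum_{t=1}^{q^2}\prod_{b\in B(p)}X(p^{q,t,b},V)
\]
are $\cG_0$-measurable, and $\|f_q\|_2\leq2$ by~\eqref{eq:regular} and~\eqref{eq:limit}.

Let $g$ be a monomial in the coordinates that generate $\cG$. Each of its factors belongs to some $Z_{B'}$, where $B'$ omits an element of $B$. Group the factors according to such an element. Before the limit~\eqref{eq:limit} is taken, this writes $g$ as a product to which~\eqref{eq:regular} applies. Therefore $|\EE[(f-f_q)g]|\leq1/q$.

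The monomials $g$ span a dense subspace of $L^2(\cG)$ and the sequence $f_q$ is bounded, so $f_q\to\EE[f\mid\cG]$ weakly. The subspace $L^2(\cG_0)$ is weakly closed, so $\EE[f\mid\cG]$ is $\cG_0$-measurable. The monomials $f$ span a dense subspace of the square-integrable functions of $Z_B$, and (b) follows.

Now realize $Z$ as in Lemma~\ref{lem:split}. The variable $X(p^{P,\sigma},V)\in\{0,1\}$ is a coordinate of $Z_{V,\emptyset}$. So it is a fixed function of the $\xi_{B',C'}$ with $B'\cup C'\subseteq V$ and $|B'|>\ell$. For $|A|>\ell$, merge the variables $\xi_{B',A\setminus B'}$, listed according to the position of $B'$ in $A$, into one uniform variable $\theta^*_A$. Declare $K^*\vDash P(\iota_V\circ\sigma)$ when $X(p^{P,\sigma},V)=1$. Then $K^*$ has the form~\eqref{eq:Kstar}, and its laws are the required limits by~\eqref{eq:limit}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:UInduce}}
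The implications \ref{UI:Ind}$\Rightarrow$\ref{UI:UC}$\Rightarrow$\ref{UI:UI} follow from Theorem~\ref{thm:CR}\ref{CR:basic} and~\ref{CR:order}.

Let $\phi\in\UInduce[\ell]$ and fix a representation. By Theorem~\ref{thm:CR}\ref{CR:flat}, we can freeze the values of all $\theta_A$ with $|A|\leq\ell$ so that the resulting random structure $K^0$ satisfies $\PP[K^0\rest_V\cong M]=\phi(M)$ for all finite $V$ and all $M$ with $|M|=|V|$. Apply Lemma~\ref{lem:homogenize}. Passing to the limit gives
\begin{equation}\label{eq:samedensities}
\PP[K^*\rest_W\cong M]=\phi(M)\qquad(|W|=|M|).
\end{equation}

For every $P$ and $\sigma\in S_{k(P)}$, introduce a predicate $P_\sigma$ of arity $k(P)$ and set
\[
\widehat\cN_{P_\sigma}=\{x\in\cE_{k(P)}\mid(x_A)_{|A|>\ell}\in\cH_{P,\sigma}\}.
\]
This represents an $\ell$-independent object $\widehat\phi$, with random structure $\widehat K$. Define $I(P)(x_1,\ldots,x_{k(P)})$ to be the following quantifier-free statement: if $y_1\prec\cdots\prec y_{k(P)}$ is the increasing rearrangement of the tuple and $x_j=y_{\sigma(j)}$ for all $j$, then $P_\sigma(y_1,\ldots,y_{k(P)})$ holds. On tuples with repeated entries, $I(P)$ is false.

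Take a random order $\prec$ independent of $\widehat K$ and condition on its restriction to $[n]$. Listing $[n]$ in this order turns $I(\widehat K,\prec)\rest_{[n]}$ into a structure with the law of $K^*\rest_{[n]}$. By~\eqref{eq:samedensities}, $(\widehat\phi\otimes\lin)^I=\phi$.

Finally, let $\widehat T$ be the theory that forbids all finite structures of density zero in $\widehat\phi$. Every finite model of $\widehat T\cup\TLin$ has positive density in $\widehat\phi\otimes\lin$. Its image under $I$ thus has positive density in $\phi$, and so is a model of $T$. Since the theories are universal, $I$ is an open interpretation $T\leadsto\widehat T\cup\TLin$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:UInduce}}
For the first item, apply Theorem~\ref{thm:CR}\ref{CR:top} to $\widehat\phi$ and compose the interpretations. The converse follows from Theorem~\ref{thm:UInduce}.

For the second item, the inclusion from left to right is Theorem~\ref{thm:CR}\ref{CR:basic}. If $\phi\in\UInduce[\ell]$, then the representation in Theorem~\ref{thm:UInduce}\ref{UI:Ind} shows that $\lev(\phi)\cap[\ell]\subseteq\{1\}$. If also $\phi\in\UCouple[1]$, then $1\notin\lev(\phi)$. Now apply Theorem~\ref{thm:consequences}\ref{cons:B}.
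\end{proofof}

\section{Independence and compatibility}\label{sec:Ind}

To prove that $\Ind[\ell]$ is closed, we treat the sets of size greater than $\ell$ as the vertices of a new structure, and take the limit there.

\begin{proofof}{Theorem~\ref{thm:closed}}
Let $\phi_n\to\phi$, where $\phi_n$ has an $\ell$-independent representation $\cN^n$. A predicate of arity at most $\ell$ is constant on injective tuples in each $\phi_n$, hence also in $\phi$, and we ignore such predicates. For every other predicate $P$, introduce a predicate $\widetilde P$ with one argument for each $A\subseteq[k(P)]$ with $|A|>\ell$. Reading the coordinates of $\cN^n_P$ as the vertex variables of these arguments defines a limit object $\chi_n$ of rank at most $1$ in the new language.

Let $\cV$ be the countable set of finite subsets of $\NN_+$ of size greater than $\ell$, and let $L_n$ be the random structure of $\chi_n$ on the vertex set $\cV$. The random structure of $\phi_n$ is then given by
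\begin{equation}\label{eq:pullback}
K_n\vDash P(\alpha)\iff L_n\vDash\widetilde P\bigl((\alpha(A))_{A\subseteq[k(P)],\,|A|>\ell}\bigr).
\end{equation}
By compactness, we may assume that $\chi_n\to\chi$. Let $L$ be the random structure of $\chi$ on $\cV$, defined from independent uniform variables $\omega_S$ with $S\in r(\cV)$. Each $K_n\rest_{[m]}$ is a fixed function of a finite restriction of $L_n$. So the rule~\eqref{eq:pullback}, applied to $L$, gives a structure $K$ with the law of $\phi$. Whether $K\vDash P(\alpha)$ depends only on the $\omega_S$ such that $\bigcup S$ lies in the image of $\alpha$.

It remains to produce the $\omega_S$ from the variables $\theta_A$ with $|A|>\ell$. Split $\theta_A$ into independent uniform variables $y_A$ and $z_{A,\Sigma}$, where $\Sigma$ ranges over the families of subsets of $[|A|]$. If $|A|>\ell+1$, order the elements $a\in A$ by the values $y_{A\setminus\{a\}}$, and let $\pi_A\colon A\to[|A|]$ be the resulting bijection. Put
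\[
\omega_S=z_{A,\pi_A(S)},\qquad\text{where }A=\bigcup S.
\]
If $|A|=\ell+1$, then $S=\{A\}$, and $\pi_A(S)=\{[\ell+1]\}$ needs no ordering. Given the variables $y$, distinct families $S$ use distinct variables $z$. So the $\omega_S$ are independent and uniform. The construction commutes with relabeling the vertices, and $\omega_S$ depends only on the $\theta_D$ with $D\subseteq\bigcup S$ and $|D|>\ell$. Hence $\phi\in\Ind[\ell]$.

Every object $\psi_{\ell+1,p}^I$ is $\ell$-independent, so it remains to approximate a given $\phi\in\Ind[\ell]$ by such objects. Color the $(\ell+1)$-sets independently and uniformly with $c$ colors. Given a function $R\colon2^{[c]}\to[0,1]$, take an $\ell$-independent representation of $\phi$ and replace each $\theta_A$ with $|A|>\ell$ by the value of $R$ on the set of colors of the $(\ell+1)$-subsets of $A$. The resulting structure $K^R$ is defined from the coloring by an open interpretation.

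Choose the values of $R$ independently and uniformly. For a structure $M$ on $[m]$, let $\pi(R)=\PP[K^R\rest_{[m]}=M\mid R]$ and $\pi=\PP[K\rest_{[m]}=M]$. With probability tending to $1$ as $c\to\infty$, two independent colorings of $\binom{[m]}{\ell+1}$ are injective and have disjoint images. In that case, all the values of $R$ that they use are independent. Thus $\EE[\pi(R)]\to\pi$ and $\EE[\pi(R)^2]\to\pi^2$. So for large $c$, some $R$ approximates any finitely many prescribed densities.
\end{proofof}

For Theorem~\ref{thm:compatible}, we replace an unneeded level by a function of the vertex variables. This restricts the representation to a null set, so the function has to be chosen with care. We choose it at random.

\begin{proofof}{Theorem~\ref{thm:compatible}}
Let $m\geq2$ with $m\notin\lev(\phi)$, and fix a representation of $\phi$. We construct a representation that does not use level $m$, and uses no new level other than $1$. By Lemma~\ref{lem:invariance}, this step can be repeated for all such $m$ up to the largest arity, which proves the first assertion.

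For every $j\geq1$ and every set $Q$ of half-open dyadic intervals of length $2^{-j}$, let $U_j(Q)$ be uniform on $[0,2^{-j}]$, all independently. For a finite set $y\subseteq[0,1)$, let $Q_j(y)$ be the set of those intervals of length $2^{-j}$ that meet $y$, and put
\[
R(y)=\sum_{j\geq1}U_j(Q_j(y))\bmod1.
\]
This is jointly Borel in $U$ and the elements of $y$. For $x\in[0,1)^n$, write
\[
R[x]=\bigl(R(\{x_a\mid a\in A\})\bigr)_{A\in\binom{[n]}m}.
\]
If $x_1,\ldots,x_n$ are distinct, then for some $j$ they lie in distinct intervals of length $2^{-j}$. The $j$-th terms of the coordinates of $R[x]$ are then independent and have densities, and they are independent of all other terms. Hence the law of $R[x]$ is absolutely continuous with respect to Lebesgue measure.

For a structure $M$ on $[n]$, let $\theta_{<m}$ and $\theta_{=m}$ be the variables of the subsets of $[n]$ of size less than $m$ and equal to $m$. Let $W_M(\theta_{<m},\theta_{=m})$ be the probability of $K\rest_{[n]}=M$ when all higher variables are integrated out. Since $m\notin\lev(\phi)$, this agrees almost everywhere with a Borel function $W'_M(\theta_{<m})$. By absolute continuity, for almost every $\theta_{<m}$, with vertex variables $x$, we have
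\begin{equation}\label{eq:generic}
W_M(\theta_{<m},R[x])=W'_M(\theta_{<m})
\end{equation}
with probability $1$ over $R$. By Fubini's theorem, there is one realization of $R$ for which~\eqref{eq:generic} holds for all $n$ and $M$ and almost every $\theta_{<m}$.

In the representation, replace $\theta_A$ by $R(\{\theta_{\{a\}}\mid a\in A\})$ for every $m$-set $A$. By~\eqref{eq:generic}, the new structure restricts to $M$ with probability $\EE[W'_M]$, as the old one does. This is the required representation.

It follows that if $1\in C$, then $\lev(\phi)\subseteq C$ is equivalent to $C$-compatibility. If $m=\min C\geq2$, consider the quasirandom $m$-tournamon. It has arity $m$ and lies in $\UCouple[m-1]$ but not in $\Ind[m-1]$~\cite[Theorem~3.6]{CR23}. So its levels lie in $\{m\}\subseteq C$, but it is not $C$-compatible.
\end{proofof}

\section{Separations}\label{sec:sep}

Fix $\ell\geq2$. We first give an example with several predicates, and then encode it in a hypergraph. The obstruction is that no odd element of $\ZZ_4$ has order $2$.

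Let $\prec$ be the order given by the vertex variables. For every pair $e$ of vertices and every $(\ell-1)$-set $S$ disjoint from $e$, let $z(e,S)$ be uniform in $\ZZ_4$, all independently. We obtain these by splitting $\theta_A$, for $|A|=\ell+1$, into $\binom{\ell+1}2$ parts, which are assigned to the pairs $e\subseteq A$ according to their $\prec$-positions in $A$. Define
\begin{align*}
o(a,b;S)&=z(\{a,b\},S)+\mathbf 1[a\prec b]\bmod2&&\in\ZZ_2,\\
d(e;S,S')&=z(e,S)-z(e,S')&&\in\ZZ_4.
\end{align*}
Let $K$ record $o$ in one predicate of arity $\ell+1$. Let it record $d(e;S,S')$, for $|S\cup S'|=\ell$, in four predicates of arity $\ell+2$. The order $\prec$ and the values $z$ are not part of $K$. This defines a limit object $\phi_\ell$ of rank at most $\ell+1$.

For general $S$ and $S'$, we can pass from $S$ to $S'$ by exchanging one element at a time. So $d(e;S,S')$ is determined by $K\rest_{e\cup S\cup S'}$. For $e=\{a,b\}$, the following identities hold:
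\begin{equation}\label{eq:identities}
\begin{aligned}
o(b,a;S)&=o(a,b;S)+1,\\
d(e;S,S')&=d(e;S,S'')-d(e;S',S''),\\
d(e;S,S')&\equiv o(a,b;S)+o(a,b;S')\pmod2.
\end{aligned}
\end{equation}
They are properties of $K$, so they hold almost surely in every representation of $\phi_\ell$.

\begin{proposition}\label{prop:example}
The structure $K$ is independent of $\cF_\ell$, so $\phi_\ell\in\UCouple[\ell]$. However, $\phi_\ell\notin\Ind[1]$.
\end{proposition}

\begin{proof}
For $e=\{a,b\}$ with $a<b$ as integers, put $z'(e,S)=z(e,S)+\mathbf 1[a\prec b]\in\ZZ_4$. The order $\prec$ is $\cF_\ell$-measurable. So given $\cF_\ell$, the $z'(e,S)$ are independent and uniform in $\ZZ_4$. Moreover,
\[
o(a,b;S)\equiv z'(e,S),\qquad o(b,a;S)\equiv z'(e,S)+1\pmod 2,
\]
and $d(e;S,S')=z'(e,S)-z'(e,S')$. Thus $K$ is a fixed function of $z'$, and so it is independent of $\cF_\ell$. By Theorem~\ref{thm:consequences}\ref{cons:B}, or by~\cite[Theorem~3.10]{CR23}, $\phi_\ell\in\UCouple[\ell]$.

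Suppose that $\phi_\ell$ has a $1$-independent representation, and let $\theta$ now denote its variables. Fix $e=\{a,b\}$ and pairwise disjoint $(\ell-1)$-sets $S_0,S_1,S_2$ that are disjoint from $e$. Let $X_i$ be the tuple of those $\theta_A$ with $A\subseteq e\cup S_i$ and $A\cap S_i\neq\emptyset$. The $X_i$ are independent and identically distributed. Exchanging $a$ and $b$ permutes the coordinates of each $X_i$ by a measure-preserving involution $x\mapsto\bar x$, and it fixes $\theta_e$.

The variables $\theta_{\{a\}}$ and $\theta_{\{b\}}$ are not used, so $o(a,b;S_i)=O(\theta_e,X_i)$ for some function $O$. The value $d(e;S_1,S_2)$ depends only on the variables of subsets of $e\cup S_1\cup S_2$. By the second identity in~\eqref{eq:identities}, it is also a function of the variables of subsets of $e\cup S_0\cup S_1$ and of $e\cup S_0\cup S_2$. The intersection property and symmetry now give one function $D$ with $d(e;S_i,S_j)=D(\theta_e,X_i,X_j)$ almost surely for all $i\neq j$. Exchanging $a$ and $b$ gives
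\[
o(b,a;S_i)=O(\theta_e,\bar X_i),\qquad d(e;S_i,S_j)=D(\theta_e,\bar X_i,\bar X_j).
\]
Fix a typical value of $\theta_e$ and drop it from the notation. Then for almost all $x,y,x_0$,
\begin{align*}
O(\bar x)&=O(x)+1,& D(x,y)&\equiv O(x)+O(y)\pmod2,\\
D(\bar x,\bar y)&=D(x,y),& D(x,y)&=D(x,x_0)-D(y,x_0).
\end{align*}

Choose $x,y,x_0$ independently at random. Each of $(x,y)$, $(y,\bar x)$, $(\bar x,\bar y)$ and $(\bar y,x)$ is a pair of independent points, so the identities above apply to all four. Let $s=D(x,y)+D(y,\bar x)\in\ZZ_4$. By the first row, $s\equiv O(x)+O(\bar x)\equiv1\pmod2$, so $2s=2$. By the second row,
\[
2s=D(x,y)+D(y,\bar x)+D(\bar x,\bar y)+D(\bar y,x)=0,
\]
since the sum telescopes. This is a contradiction.
\end{proof}

\begin{remark}
The same proof rules out the representations of~\cite[Theorem~2.2]{CT24} directly. Include the additional random orders in the tuples $X_i$. No data attached to subsets of $e$ is used when $\ell\geq2$, and exchanging $a$ and $b$ is still a measure-preserving involution of each $X_i$.
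\end{remark}

\begin{proofof}{Theorem~\ref{thm:separation}}
The case $k=3$ is~\cite[Theorem~3.8]{CR23}. By monotonicity in $\ell$, we may therefore assume that $\ell=k-2\geq2$. Let $K$ be the structure above. For every $(k-1)$-set $A$, take a variable $c_A$ uniform on $[-1,1]$ and a uniform sign $s_A$ from further independent parts of $\theta_A$.

Number the structures on $[k]$ in the language of $K$ by $1,\ldots,N$. For a $k$-set $U$, order its elements $v$ by the values $c_{U\setminus\{v\}}$, and let $t_U\in[N]$ be the number of $K\rest_U$ read in this order. With $\varepsilon=1/(2k+2N)$, put
\[
w_U=\frac12+\varepsilon\Bigl(\sum_{A\in\binom U{k-1}}c_A+t_U\prod_{A\in\binom U{k-1}}s_A\Bigr)\in[0,1].
\]
Let $U$ be an edge of the hypergraph $H$ if $\theta_U\leq w_U$. This defines a $k$-hypergraphon $\phi$. The hypergraph $H$ is a function of $z'$, $c$, $s$ and $(\theta_U)_{|U|=k}$, which are jointly independent of $\cF_\ell$. Hence $\phi\in\UCouple[\ell]$.

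Since $w_U$ is $\cF_{k-1}$-measurable, we have $w_U=\PP[U\in H\mid\cF_{k-1}]$. We claim that the array $w$ determines $K$. Fix a $(k-1)$-set $A$. Given the variables of the subsets of $A$, the values $w_{A\cup\{v\}}$ with $v\notin A$ are independent and identically distributed, with mean $1/2+\varepsilon c_A$. So their averages determine $c_A$. Then
\[
t_U=\Bigl|\frac{w_U-1/2}\varepsilon-\sum_{A\in\binom U{k-1}}c_A\Bigr|,
\]
and $t_U$ together with these $c_A$ determines $K\rest_U$.

Suppose that $\phi$ has a $1$-independent representation, with variables $\theta'$ and hypergraph $H'$. Let $w'_U$ be the conditional probability of $U\in H'$ given the levels below $k$. It is a symmetric function of the $\theta'_D$ with $D\subseteq U$ and $|D|\geq2$. By Lemma~\ref{lem:invariance}, $w'$ has the same law as $w$. So the decoding above, applied to $w'$, gives variables $c'_A$ and a structure $K'$ with the law of $K$.

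By the law of large numbers, $c'_A$ is a symmetric function of the $\theta'_D$ with $D\subseteq A$ and $|D|\geq2$. Hence $K'\rest_U$ is a function of the $\theta'_D$ with $D\subseteq U$ and $|D|\geq2$, by a rule that commutes with relabeling. By the intersection property, the same is true of the restrictions to $(k-1)$-sets. This is a $1$-independent representation of $\phi_\ell$, contrary to Proposition~\ref{prop:example}.
\end{proofof}

\begin{remark}\label{rmk:arity}
No example has smaller arity. Suppose that all arities are at most $\ell+1$ and $\phi\in\UCouple[\ell]$, with $\ell\geq2$. By~\cite[Theorem~3.13]{CR23}, $\phi$ is an interpretation of an object in which each $(\ell+1)$-set $A$ receives its structure from $\theta_A$ and an order on $A$, with a law that does not depend on that order. We may order the elements $a\in A$ by the values $\theta_{A\setminus\{a\}}$. Hence $\phi\in\Ind[\ell-1]$.
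\end{remark}

\section{Conclusion and open problems}\label{sec:concl}

The set $\lev(\phi)$ decides exactly which objects are uniquely coupleable with $\phi$. Up to level $1$, it also decides which levels a representation of $\phi$ needs. For objects in $\UInduce[\ell]$, everything that the levels up to $\ell$ contribute can be reduced to a linear order, and Theorem~\ref{thm:separation} shows that this order can be indispensable even within $\UCouple[\ell]$.

It would be interesting to describe the obstructions to removing the order. The quasirandom tournament and the objects $\phi_\ell$ appear to reflect the first and second cohomology of the group $S_2$. Is there a family of such obstructions whose vanishing characterizes $\Ind[\ell]$ inside $\UCouple[\ell]$?

Our example needs $\ell\geq2$, so it says nothing about the case $\ell=1$ of~\cite[Theorem~2.2]{CT24}. In that case the question is whether, for objects in $\UCouple[1]$, a quasirandom tournament can always take the place of the linear order in Theorem~\ref{thm:UInduce}.

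Finally, we have not answered the open-ended question of~\cite{CR23} about a hierarchy that would contain the quasirandom permuton. By Theorem~\ref{thm:UInduce}, the class proposed there consists of the interpretations of $\widehat\phi\otimes\lin\otimes\lin$ with $\widehat\phi\in\Ind[\ell]$. We do not know an intrinsic description of it.

\end{document}
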